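# The Asymptotic Distribution of Weight-Sorted Multilevel Polarization for All Channels over Finite Abelian Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under Arıkan's transform over a finite abelian group, the synthetic channels polarize to levels indexed by subgroups. Sakai, Iwata, and Fujisaki computed the limiting proportions of these levels for modular arithmetic erasure channels (MAECs) over $\mathbb Z/q\mathbb Z$, and proposed extending the computation to other channels and groups. This study gives a closed formula for every discrete memoryless channel over every finite abelian group. The transform is unchanged, but the first $k$ polarization steps are decoded in order of Hamming weight, where $k\to\infty$ arbitrarily slowly. The formula involves only the symmetric capacities of the quotient channels, and for MAECs it equals the known distribution. The condition $k\to\infty$ is necessary for every group of composite order. For every decoding order, including Arıkan's, the formula is an upper bound in the convex order.

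## I. Introduction

Polar codes [1] rest on a recursive transform that turns copies of a discrete memoryless channel (DMC) into almost extremal synthetic channels. If the input alphabet has prime size, the limits are noiseless or useless, and the symmetric capacity determines their proportions [1], [2].

Over a group of composite order, the polarization is *multilevel* [3]–[5]. In the limit, a synthetic channel reveals the coset of its input modulo some subgroup and nothing else. The limiting proportions of the subgroups form the *asymptotic distribution*. Nasser [6, Section 9.2.1] posed the problem of finding it.

Sakai, Iwata, and Fujisaki [7, Theorems 3 and 4] solved this problem algorithmically for MAECs, and later treated erasure models over locally cyclic groups [8]. Nasser [9] restricted the possible levels of automorphic-symmetric channels. The exact solutions in [7], [8] depend on the fact that the erasure models are closed under the transform. General channels and general groups are left open in [7, Section VI].

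### A. Main Contributions

We obtain an exact answer for all DMCs and all finite abelian groups $G$ by sorting the first few polarization steps by weight. Let $W[K]$ be the channel that $W$ induces on $G/K$, and let $I(\cdot)$ denote symmetric capacity. Theorem 1 shows that the level $K$ has limiting proportion

$$
\mu_K(W)=\left[\ \min_{L\supsetneq K}\frac{I(W[K])-I(W[L])}{\log [L:K]}\;-\;\max_{L\subsetneq K}\frac{I(W[L])-I(W[K])}{\log [K:L]}\ \right]^+ . \tag{1}
$$

Here $L$ ranges over subgroups, an empty minimum is $1$, and an empty maximum is $0$. The theorem also identifies the level of almost every individual index. For MAECs, (1) is the distribution found in [7], now in closed form.

The sorting is a real change to the setting of [7], and it cannot be omitted. Theorem 3 shows that, for every group of composite order, (1) holds for all DMCs if and only if the number of sorted steps tends to infinity. For Arıkan's own order, we show that (1) is a universal bound, and we determine the intermediate levels of erasure channels over $(\mathbb Z/p\mathbb Z)^2$.

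The weight order is that of Reed–Muller codes, whose polarization was studied by Abbe and Ye [10]. Binary Reed–Muller codes achieve capacity by the work of Reeves and Pfister [11] and Abbe and Sandon [12]. Extensions cover sufficiently symmetric channels over finite fields [13] and additive noise over $(\mathbb Z/2\mathbb Z)^2$ [14]. We adapt the variance argument of [11] and the layer-entropy method of Abbe, Sandon, Shashkov, and Viazovska [15].

The main difficulty is that the affine symmetries used in [11]–[15] are lost over $\mathbb Z/q\mathbb Z$, while the channel couples the different primes. Lemma 4 handles this coupling.

### B. Paper Organization

Section II defines the transform and the decoding orders. Section III interprets (1) through a chain of subgroups and specializes it to MAECs. Section IV states the main theorem and the lemmas behind it. Section V examines what happens without sorting, and Section VI concludes. Proofs are given in the appendices.

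## II. Preliminaries and Problem Statement

### A. Channels and Levels

Throughout, $G$ is a finite abelian group and logarithms are natural. A *source* is a pair $(X,Y)$, where $X\in G$ has an arbitrary law and $Y$ takes countably many values. For a subgroup $K$, the symbol $X+K$ denotes the coset of $X$. For vectors, cosets are taken coordinatewise.

A DMC $W:G\to\mathcal Y$ defines a source by taking $X$ uniform. Then

$$
I(W[K])=\log[G:K]-H(X+K\mid Y),\qquad I(W)=I(W[\{0\}]).
$$

**Definition 1.** A channel $W$ is *$\delta$-close to the level $K$* if both $I(W)$ and $I(W[K])$ differ from $\log[G:K]$ by less than $\delta$.

This is the criterion used in [5] and [7]. For any two subgroups,

$$
H(X\mid Y)\le H(X+K\mid Y)+H(X+L\mid Y)+\log|K\cap L|. \tag{2}
$$

Hence a channel is $\delta$-close to at most one level when $\delta\le\frac13\log2$.

### B. The Polar Transform

One step of the transform is $(x_1,x_2)=(u_1+u_2,u_2)$, which is the transform of [7] with multiplier $\gamma=1$. Let $N=2^n$, and identify a sequence in $\{-,+\}^n$ with the set $A\subseteq[n]$ of its plus signs. After $n$ steps,

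$$
X_z=\sum_{A\supseteq z}U_A,\qquad U_A=\sum_{z\supseteq A}(-1)^{|z\setminus A|}X_z\qquad(z,A\subseteq[n]).
$$

We call $z$ a *position*, $A$ a *row*, and $|A|$ its *degree*. The pairs $(X_z,Y_z)$ are independent copies of a source, and $\mathbf X,\mathbf Y$ denote the corresponding vectors. Two properties follow directly from these formulas.

- **(P1) Symmetry.** Permutations of $[n]$ and the *flips* $z\mapsto z\triangle\{i\}$ preserve the law of $(\mathbf X,\mathbf Y)$. A permutation permutes the $U_A$ accordingly. The $i$-th flip replaces $U_A$ by $-U_A$ if $i\notin A$, and by $U_A+U_{A\setminus\{i\}}$ if $i\in A$.
- **(P2) Splitting.** With $n+1$ steps, let $U^0,U^1$ be the independent $n$-step transforms of the two halves of $\mathbf X$. For $A\subseteq[n]$, we have $U_A=U^0_A-U^1_A$ and $U_{A\cup\{n+1\}}=U^1_A$.

Since $\mathbf X+K$ determines every $U_A+K$, each set $\mathcal A$ of rows satisfies

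$$
H\big((U_A)_{A\in\mathcal A},\,\mathbf X+K\mid\mathbf Y\big)\le N\,H(X+K\mid Y)+|\mathcal A|\log|K|. \tag{3}
$$

### C. Decoding Orders

Given an order on the rows, write $U_{(t)}$ for the $t$-th variable. The $t$-th synthetic channel $W^{(t)}$ has input $U_{(t)}$ and output $(\mathbf Y,U_{(<t)})$.

**Definition 2.** For $1\le k\le n$, the *$k$-sorted order* lists the rows by increasing $|A\cap[k]|$. Ties are broken lexicographically in the sign sequence, with $-$ before $+$.

The $1$-sorted order is Arıkan's order, used in [7]. The $n$-sorted order is the Reed–Muller order. The tensor structure of the transform gives a third property.

- **(P3) Blocks.** In the $k$-sorted order, the rows with a given $B=A\cap[k]$ form a consecutive block. This block is an invertible integer-linear image of the $B$-th rows of $2^{n-k}$ independent $k$-step transforms.

**Remark 1.** The first $k$ steps form a kernel of size $2^k$, which can be processed by exhaustive summation. Successive cancellation therefore costs $O(N\log N+N2^k|G|^{2^k})$ operations. This is $O(N\log N)$ when $k$ grows slowly enough.

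## III. A Chain of Subgroups Attached to a Channel

For a source and $\theta\in[0,1]$, define

$$
F_\theta(K)=H(X+K\mid Y)+\theta\log|K|,\qquad \psi(\theta)=\min_{K}F_\theta(K).
$$

The function $\psi$ is concave, nondecreasing, and piecewise linear, with $\psi(0)=0$ and $\psi(1)=H(X\mid Y)$. Similar minima occur in the capacity of abelian group codes [17]. The next proposition is an instance of the principal partition of a submodular function [18].

**Proposition 1.** *For each $\theta$, the function $F_\theta$ has a largest minimizer $K_\theta$, and $K_\theta$ decreases with $\theta$. Except at finitely many $\theta$, the minimizer is unique and $\psi'(\theta)=\log|K_\theta|$. If the source comes from a DMC $W$, then $\{\theta:K_\theta=K\}$ is an interval of length $\mu_K(W)$.*

*Proof:* See Appendix A.

Thus (1) is a probability distribution supported on a chain of subgroups.

**Example 1.** Let $G=\mathbb Z/4\mathbb Z$, and put $I=I(W)/\log2$ and $I_1=I(W[2G])/\log 2$. For every $W$,

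$$
\mu_{\{0\}}=\min\{I-I_1,\,I/2\},\qquad \mu_{2G}=[2I_1-I]^+,\qquad \mu_G=1-\max\{I_1,\,I/2\}.
$$

### A. Specialization to Modular Arithmetic Erasure Channels

An MAEC over $G=\mathbb Z/q\mathbb Z$ draws a divisor $\mathsf d$ of $q$, independently of the input, and outputs $\mathsf d$ together with the input modulo $\mathsf d$. For each prime power $\pi>1$ dividing $q$, let $e_\pi=\mathbb P\{\pi\nmid\mathsf d\}$.

**Proposition 2.** *For every MAEC and every $d\mid q$,*

$$
\mu_{dG}=\Big[\min_{\pi\nmid d}e_\pi-\max_{\pi\mid d}e_\pi\Big]^+ ,
$$

*with the conventions of (1). This number equals the proportion $\mu_d^{(\infty)}$ of [7, Theorem 4].*

*Proof:* See Appendix B.

**Example 2.** Let $q=6$, and let $\mathsf d$ equal $2,3,6$ with probabilities $3/10,3/5,1/10$. Then $e_2=3/5$ and $e_3=3/10$. The proportions for $d=1,2,3,6$ are $3/10,0,3/10,2/5$, as in [7].

## IV. Asymptotic Distribution for Arbitrary Channels

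The following is our main result.

**Theorem 1.** *Let $G$ be a finite abelian group, let $0<\delta\le\frac13\log2$, and let $1\le k_n\le n$ with $k_n\to\infty$. Use the $k_n$-sorted order. For every DMC $W$ over $G$ and every subgroup $K$,*

$$
\lim_{n\to\infty}\frac1{2^n}\Big|\big\{t: W^{(t)}\text{ is }\delta\text{-close to }K\big\}\Big|=\mu_K(W). \tag{4}
$$

*More precisely, the proportion of indices $t$ for which $W^{(t)}$ is not $\delta$-close to $K_{t/N}$ tends to zero, uniformly in $W$.*

*Proof:* See Appendix H.

We deduce Theorem 1 from an entropy formula. Put

$$
S_r=(U_A)_{|A|<r},\qquad \theta_r=2^{-n}\sum_{j<r}\binom nj,\qquad N_0=\binom n{\lfloor n/2\rfloor}.
$$

Note that $N_0=o(N)$.

**Theorem 2.** *For each finite abelian group $G$, uniformly in $r$ and in the source,*

$$
\frac1N H(S_r\mid\mathbf Y)=\psi(\theta_r)+o(1)\qquad(n\to\infty).
$$

*Proof:* See Appendix G.

The upper bound follows from (3). The lower bound is proved by induction on $|G|$. The induction step is a dichotomy: either a nontrivial quotient of $\mathbf X$ can be decoded, or $S_r$ is almost uniform along a nontrivial subgroup.

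### A. Special Case: The Order of the Group Is a Power of Two

**Lemma 1.** *Let $|G|>1$ be a power of two, and let $\epsilon>0$. There is $D=D(G,\epsilon)$ such that, for every source and all $n$ and $r$, at least one of the following holds:*

1. *$H(\mathbf X+M\mid\mathbf Y,S_{r+D})\le\epsilon N$ for some proper subgroup $M$ of $G$;*
2. *$H(S_r\mid\mathbf Y)\ge N(\theta_r\log|G|-\epsilon)$.*

*Proof:* See Appendix C.

The proof combines the variance argument of [11] with random parity tests, a device of Razborov [19] and Smolensky [20]. A parity test has bounded degree modulo a fixed power of two. It has no such bound modulo an odd prime, so the general case needs another argument.

### B. General Case: The Order of the Group Has an Odd Prime Factor

We let different parts of the group be revealed up to different degrees. A *profile* is a nondecreasing sequence $\mathbf J=(J_r)_{r\in\mathbb Z}$ of subgroups of $G$. Its *shift* $\mathbf J'$ is given by $J'_r=J_{r-1}$. Define

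$$
\mathcal F(\mathbf J)=\sigma\big(\mathbf Y,(U_A+J_{|A|})_A\big),\qquad
h(\mathbf L\mid\mathbf J)=H\big((U_A+L_{|A|})_A\mid\mathcal F(\mathbf J)\big).
$$

By (P1), the $\sigma$-field $\mathcal F(\mathbf J)$ is invariant under permutations and flips.

The *layer* of $\mathbf J$ is $\Lambda=(U_A+J_{|A|-1})_A$. Given $\mathcal F=\mathcal F(\mathbf J)$, it lies in a known coset of

$$
\Gamma=\prod_A J_{|A|}/J_{|A|-1}.
$$

With superscripts denoting two independent copies, put

$$
\Delta(\mathbf J)=H(\Lambda^0-\Lambda^1\mid\mathcal F^0,\mathcal F^1)-H(\Lambda\mid\mathcal F)\ \ge 0 .
$$

The next two lemmas extend the method of [15] to profiles.

**Lemma 2.** *Suppose that $\mathbf J'\subseteq\mathbf L\subseteq\mathbf J$ termwise, and that $L_r=J_r$ for $r<r_0$, where $0\le r_0\le n$. Then*

$$
h(\mathbf L'\mid\mathbf J')\le\frac{n-r_0}{r_0+1}\,h(\mathbf L\mid\mathbf J).
$$

*If $\mathbf L=\mathbf J'$, the inequality remains true with $\Delta(\mathbf J')$ added to the left side.*

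*Proof:* See Appendix D.

**Lemma 3.** *There is $C=C(G)>0$ with the following property. Fix a profile and a degree $0\le r\le n$. Write $\Lambda=(\Lambda_*,\Lambda_{**})$, where $\Lambda_*$ consists of the odd-order components of the coordinates of degree $r$. Then some subgroup $Q$ of the odd part of $J_r/J_{r-1}$ satisfies*

$$
H(\Lambda_*+Q\mid\mathcal F)\le C\Delta(\mathbf J),\qquad
H(\Lambda_*\mid\mathcal F,\Lambda_{**})\ge\binom nr\log|Q|-C\Delta(\mathbf J).
$$

*Proof:* See Appendix E.

Lemma 3 concerns one layer, whereas decoding a quotient of $\mathbf X$ requires control of all later layers. The proof of the next lemma obtains this control by following a path through a family of profiles.

**Lemma 4.** *Let $G=G_2\times G_{\mathrm o}$, where $|G_2|$ is a power of two and $|G_{\mathrm o}|>1$ is odd. Let $\epsilon>0$. There are $D$ and $n_0$, depending only on $G$ and $\epsilon$, such that for every source, every $n\ge n_0$, and every $r$, at least one of the following holds:*

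1. *$H(\mathbf X+M\mid\mathbf Y,S_{r+D})\le\epsilon N$ for some proper subgroup $M$ of $G$;*
2. *$H(S_r\mid\mathbf Y)\ge H(S_r+G_{\mathrm o}\mid\mathbf Y)+N(\theta_r\log|G_{\mathrm o}|-\epsilon)$.*

*Proof:* See Appendix F.

## V. Polarization Without Sorting

The hypothesis on $k_n$ in Theorem 1 is the weakest possible.

**Theorem 3.** *Let $|G|$ be composite. There is an additive-noise channel over $G$ with the following property. If $k_n$ does not tend to infinity, then for every sufficiently small $\delta$, the limit (4) fails for some subgroup.*

*Proof:* See Appendix I.

Nevertheless, (1) constrains every order, including Arıkan's. It is the most polarized distribution that any order can produce.

**Proposition 3.** *For every DMC, every $n$, every order on the rows, and every continuous convex function $\Phi$,*

$$
\frac1N\sum_t\Phi\big(I(W^{(t)})\big)\le\sum_K\mu_K(W)\,\Phi\big(\log[G:K]\big).
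$$

*Proof:* See Appendix J.

Finally, consider the simplest erasure channels over a noncyclic group. Let $G=(\mathbb Z/p\mathbb Z)^2$ with $p$ prime. The channel draws a subgroup $\mathsf L$ and outputs $X+\mathsf L$. Label the subgroups $L_1,\dots,L_{p+1}$ of order $p$ so that their probabilities satisfy $x_1\ge\dots\ge x_{p+1}$, and assume $x_1>0$. These are combinations of linear channels in the sense of Nasser and Telatar [5, Section VIII], who gave a sufficient condition for a level to vanish when $p=2$.

**Proposition 4.** *In Arıkan's order, the limiting proportion $\nu_j$ of the level $L_j$ is zero for $j\ge2$, and*

$$
x_1\prod_{j\ge2}\Big(1-\frac{x_j}{x_1}\Big)\le\nu_1\le x_1-x_2 .
$$

*Hence $L_1$ is a level if and only if $x_1>x_2$. By contrast, $\mu_{L_1}=[x_1-\sum_{j\ge2}x_j]^+$.*

*Proof:* See Appendix J.

## VI. Concluding Remarks

The asymptotic distribution found in [7] for MAECs is a special case of the single-letter law (1). This law holds for every DMC over every finite abelian group once a growing number of polarization steps are sorted by weight, and no bounded number of sorted steps suffices when the group has composite order.

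We have not determined the distribution of a general DMC in Arıkan's own order, where Theorem 3 shows that it can differ from (1). Our proof also uses commutativity and the multiplier $\gamma=1$. Extending Theorem 1 to other multipliers and to non-abelian groups remains open.

## Appendix A: Proof of Proposition 1

The pair $(X+K,X+L)$ is equivalent to $X+(K\cap L)$, and each of its entries determines $X+(K+L)$. Also, $|K\cap L|\,|K+L|=|K|\,|L|$. Therefore

$$
F_\theta(K\cap L)+F_\theta(K+L)\le F_\theta(K)+F_\theta(L). \tag{5}
$$

The minimizers are thus closed under sums and intersections, so there is a largest one. Two distinct minimizers yield two minimizers of different orders, which for $0<\theta<1$ happens only at a corner of $\psi$.

For $\theta<\theta'$, the same calculation gives

$$
F_\theta(K+L)+F_{\theta'}(K\cap L)\le F_\theta(K)+F_{\theta'}(L).
$$

Taking $K=K_\theta$ and $L=K_{\theta'}$ shows that $K+L$ minimizes $F_\theta$. Hence $K_{\theta'}\subseteq K_\theta$.

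By (5), $K$ is the unique minimizer exactly when $F_\theta(K)<F_\theta(L)$ for every $L\ne K$ comparable with $K$. For a DMC,

$$
F_\theta(K)=\theta\log|G|-I(W[K])+(1-\theta)\log[G:K].
$$

For $0<\theta<1$, these inequalities say that $1-\theta$ lies strictly above the maximum in (1) and strictly below the minimum. All the ratios in (1) belong to $[0,1]$, so this interval has length $\mu_K(W)$. ∎

## Appendix B: Proof of Proposition 2

Let $p(\pi)$ be the prime dividing $\pi$. Since $H(X+dG\mid Y)=\mathbb E\log\big(d/\gcd(d,\mathsf d)\big)$, we have

$$
F_\theta(dG)=\theta\log q+\sum_{\pi\mid d}(e_\pi-\theta)\log p(\pi).
$$

The number $e_{p^a}$ is nondecreasing in $a$. So, when $\theta$ differs from every $e_\pi$, the unique minimizer is given by the divisor $d$ whose prime-power divisors are those with $e_\pi<\theta$. Proposition 1 gives the formula.

By [7, Theorem 1], the minus and plus transforms replace $\mathsf d$ by the gcd and the lcm of two independent copies. Each $e_\pi$ therefore follows the binary erasure recursion $e^-=2e-e^2$, $e^+=e^2$. For almost all sign sequences $\mathbf s$, each $e_\pi^{\mathbf s}$ is near $0$ or $1$, and the set $\{\mathbf s:e_\pi^{\mathbf s}>1/2\}$ has limiting proportion $e_\pi$ [1].

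Both maps are increasing, so these sets are nested in the order of the $e_\pi$. The level $dG$ corresponds to the sequences that lie in the sets with $\pi\nmid d$ and in none of the others. Their limiting proportion is the stated number. ∎

## Appendix C: Proof of Lemma 1

Choose $e\ge1$ with $2^eG=\{0\}$. View positions as $0$–$1$ vectors. Then $S_r$ is equivalent to the collection of sums $\sum_z(-1)^{|z|}g(z)X_z$, over all integer polynomials $g$ of degree less than $r$.

For $B\subseteq[n]$, let $Z_B=\{z:|z\cap B|\text{ is even}\}$. Its indicator is

$$
1_{Z_B}(z)=\tfrac12\Big(1+\prod_{i\in B}(1-2z_i)\Big).
$$

The coefficients of degree $j\ge1$ are divisible by $2^{j-1}$. Hence this indicator has degree at most $e$ modulo $2^e$.

**A variance inequality.** Form $\tilde{\mathbf X}$ by replacing $X_\emptyset$ with an independent uniform variable $\tilde X$. Let $\mathcal G_r$ be generated by $(Y_z)_{z\ne\emptyset}$ and $S_r(\tilde{\mathbf X})$. For a nontrivial character $\chi$ of $G$, put

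$$
m_r=\mathbb E[\chi(\tilde X)\mid\mathcal G_r],\qquad q_r=\mathbb E|m_r|^2,\qquad \phi_r=\overline{\chi(\tilde X)}\,m_r .
$$

The sequence $q_r$ is nondecreasing, and $\mathbb E\phi_r=\mathbb E|\phi_r|^2=q_r$. Bayes' rule gives

$$
\phi_r=\frac{\sum_{\mathbf c\in\ker S_r}\chi(c_\emptyset)\prod_{z\ne\emptyset}P_{X|Y}(X_z+c_z\mid Y_z)}{\sum_{\mathbf c\in\ker S_r}\prod_{z\ne\emptyset}P_{X|Y}(X_z+c_z\mid Y_z)} . \tag{6}
$$

In particular, $\phi_r$ depends only on the independent pairs $\xi_z=(X_z,Y_z)$ with $z\ne\emptyset$.

Define $\mathcal G_r^B$, $m_r^B$, and $\phi_r^B$ in the same way, but reveal $S_r(1_{Z_B}\tilde{\mathbf X})$ and $S_r(1_{Z_B^c}\tilde{\mathbf X})$ separately. The degree bound gives $\mathcal G_r\subseteq\mathcal G_r^B\subseteq\mathcal G_{r+e}$. Therefore

$$
\mathbb E|\phi_r-\phi_r^B|^2=\mathbb E|m_r-m_r^B|^2\le q_{r+e}-q_r .
$$

The new kernel is a direct product over $Z_B$ and its complement. The factor from the complement cancels in the analogue of (6), so $\phi_r^B$ depends only on the $\xi_z$ with $z\in Z_B$.

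Let $\phi_r=\sum_R\phi_{r,R}$ be the Efron–Stein decomposition [21], where $R$ ranges over sets of nonempty positions. Projection onto the variables in $Z_B$ gives

$$
\sum_{R\not\subseteq Z_B}\mathbb E|\phi_{r,R}|^2\le q_{r+e}-q_r .
$$

For uniformly random $B$, each nonempty position lies outside $Z_B$ with probability $1/2$. Averaging over $B$ yields

$$
q_r(1-q_r)=\operatorname{Var}\phi_r\le2(q_{r+e}-q_r). \tag{7}
$$

Fix a small $\eta>0$, and put $D=e\lceil2/\eta^2\rceil$. If $q_r\ge\eta$, then $q_{r+D}\ge1-\eta$. Otherwise, (7) would give $\lceil2/\eta^2\rceil$ successive increments of at least $\eta^2/2$, which is impossible.

**Case 1: $q_r\ge\eta$ for some nontrivial $\chi$.** Then $\mathbb E|1-\phi_{r+D}|^2=1-q_{r+D}\le\eta$. Evaluate the function defining $m_{r+D}$ at $S_{r+D}(\mathbf X)$ instead of $S_{r+D}(\tilde{\mathbf X})$. By (6), the result is $\chi(X_\emptyset)\phi_{r+D}$.

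Rounding to the nearest value of $\chi$ recovers $\chi(X_\emptyset)$ with error probability at most $|G|^2\eta$. For small $\eta$, Fano's inequality gives

$$
H(X_\emptyset+\ker\chi\mid\mathbf Y,S_{r+D})\le\epsilon .
$$

Flips act transitively on positions and preserve the information in $S_{r+D}$, so the same bound holds at every position. Summing proves alternative 1 with $M=\ker\chi$.

**Case 2: $q_r<\eta$ for every nontrivial $\chi$.** Parseval's identity and $\log x\le x-1$ give

$$
I(\tilde X;\mathcal G_r)\le\sum_{\chi\ne1}q_r(\chi)\le|G|\eta .
$$

By (P1), this also holds with any position in place of $\emptyset$.

List the positions in any order, and obtain $\mathbf X^t$ by adding independent uniform variables to the first $t$ entries of $\mathbf X$. Let $z$ be the $t$-th position, and let $\mathbf Y_{\sim z}$ omit $Y_z$. Then

$$
H(S_r(\mathbf X^t)\mid\mathbf Y)=H(S_r(\mathbf X^t)\mid\mathbf Y_{\sim z}),
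$$

$$
H(S_r(\mathbf X^{t-1})\mid\mathbf Y)\ge H(S_r(\mathbf X^{t-1})\mid\mathbf Y,X_z)=H(S_r(\mathbf X^t)\mid\mathbf Y_{\sim z},X^t_z).
$$

So the $t$-th step increases the entropy by at most $I(X_z^t;S_r(\mathbf X^t),\mathbf Y_{\sim z})$. The randomization at earlier positions only adds independent noise to $S_r$. By data processing, the increase is at most $|G|\eta$.

Finally, $H(S_r(\mathbf X^N)\mid\mathbf Y)=N\theta_r\log|G|$. Alternative 2 follows when $|G|\eta\le\epsilon$. ∎

## Appendix D: Proof of Lemma 2

Consider the $(n+1)$-step transform, and let $\mathcal H$ be its $\sigma$-field for the profile $\mathbf J'$. For $B\subseteq[n+1]$, put $R_B=U_B+L_{|B|-1}$. Write $R=(R_B)_B$ and $R^i=(R_B)_{B\ni i}$.

The variables with $|B|\le r_0$ are $\mathcal H$-measurable. Every other $R_B$ belongs to at least $r_0+1$ of the families $R^i$. Shearer's inequality [22] and permutation symmetry give

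$$
(n+1)H(R^{n+1}\mid\mathcal H)\ge(r_0+1)H(R\mid\mathcal H).
$$

Equivalently,

$$
H(R\mid R^{n+1},\mathcal H)\le\frac{n-r_0}{r_0+1}\,H(R^{n+1}\mid\mathcal H). \tag{8}
$$

By (P2), $R^{n+1}=(U^1_A+L_{|A|})_A$, and $\mathcal H$ contains $\mathcal F^1(\mathbf J)$. Hence $H(R^{n+1}\mid\mathcal H)\le h(\mathbf L\mid\mathbf J)$.

Since $\mathbf J'\subseteq\mathbf L$, both $R^{n+1}$ and $\mathcal H$ are determined by $\mathcal F^0(\mathbf J')$ and $\mathcal F^1(\mathbf J')$. The left side of (8) is therefore at least

$$
H\big((U^0_A-U^1_A+L_{|A|-1})_A\mid\mathcal F^0(\mathbf J'),\mathcal F^1(\mathbf J')\big).
$$

By independence, this is at least $h(\mathbf L'\mid\mathbf J')$. If $\mathbf L=\mathbf J'$, it equals $h(\mathbf L'\mid\mathbf J')+\Delta(\mathbf J')$ by definition. ∎

## Appendix E: Proof of Lemma 3

For laws $\nu,\nu'$ on a finite abelian group, let $Z\sim\nu$ and $Z'\sim\nu'$ be independent, and define the Ruzsa distance

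$$
d[\nu;\nu']=H(Z-Z')-\tfrac12H(Z)-\tfrac12H(Z').
$$

It satisfies the triangle inequality. We use the following theorem of Gowers, Green, Manners, and Tao [16, Theorem 1.3].

> If the group is annihilated by $m$, then for any $\nu,\nu'$ there is a subgroup $V$ whose uniform law $u_V$ satisfies $d[\nu;u_V],\,d[\nu';u_V]\le c\,m^3d[\nu;\nu']$. The constant $c$ is absolute.

Subtract a known coset representative, so that $\Lambda\in\Gamma$. Let $\nu_\omega$ be its law on an atom $\omega$ of $\mathcal F$. Then $\Delta=\mathbb E\,d[\nu_\omega;\nu_{\omega'}]$ for independent atoms $\omega,\omega'$. For a subgroup $V$ of $\Gamma$, put

$$
f(V)=\mathbb E\,d[\nu_\omega;u_V]=H(\Lambda+V\mid\mathcal F)+\tfrac12\log|V|-\tfrac12H(\Lambda\mid\mathcal F).
$$

Choose $\omega'$ with $\mathbb E_\omega d[\nu_\omega;\nu_{\omega'}]\le\Delta$, and then $\omega''$ with $d[\nu_{\omega''};\nu_{\omega'}]\le\Delta$. Apply the quoted theorem to this pair with $m=|G|$. The triangle inequality gives

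$$
\min_V f(V)\le(1+c|G|^3)\Delta .
$$

Set $C=2(1+c|G|^3)$.

As in (5), $f$ is submodular, so it has a unique largest minimizer $V$. By (P1), the $i$-th flip acts on $\Lambda$, up to an $\mathcal F$-measurable translation, by the automorphism $\sigma_i$ that negates the coordinates with $i\notin A$. Hence $f$ is invariant under every $\sigma_i$ and under permutations of $[n]$, and so is $V$. This step plays the role of the orbit localization lemma of [15].

The group $V$ is the product of its $2$-part and its odd part. On the odd part of $\Gamma$, division by $2$ is multiplication by an integer, and

$$
\prod_{i\in A}\frac{1+\sigma_i}2\prod_{i\notin A}\frac{1-\sigma_i}2
$$

is the projection onto coordinate $A$. Thus the odd part of $V$ is a product over the rows. By permutation invariance, its factor at $A$ depends only on $|A|$. Consequently, $V=Q^{\binom nr}\times V_{**}$, in accordance with the splitting $\Lambda=(\Lambda_*,\Lambda_{**})$.

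Now

$$
2f(V)=H(\Lambda+V\mid\mathcal F)+\big[\log|V|-H(\Lambda\mid\mathcal F,\Lambda+V)\big]\le C\Delta ,
$$

and both summands are nonnegative. The bound on the first summand gives the first assertion. The bound on the second gives the second assertion, because

$$
H(\Lambda\mid\mathcal F,\Lambda+V)\le\log|V_{**}|+H(\Lambda_*\mid\mathcal F,\Lambda_{**}).\qquad ∎
$$

## Appendix F: Proof of Lemma 4

Fix $0<\eta\le\frac12\log3$ with $\eta(1+\log|G|)\le\epsilon$. By Chebyshev's inequality, there is $T\ge1$ such that, for every $n$, at most $\eta N$ rows satisfy $\big||A|-n/2\big|>T\sqrt n$. Call the remaining degrees *central*.

If $r$ is below the central range, then $\theta_r\le\eta$ and alternative 2 holds. If $r$ is above it, then $1-\theta_r\le\eta$ and alternative 1 holds with $M=\{0\}$. So assume that $r$ is central.

Choose $\lambda\in(0,1]$ such that $\binom nj\ge\lambda N_0$ whenever $|j-n/2|\le2T\sqrt n$ and $n$ is large. Every degree used below is within a constant of a central degree. For such degrees, the factor in Lemma 2 is $1+o(1)$, and $\binom n{j+1}=\binom nj+o(N_0)$. All error terms are uniform in the source and in the degrees.

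### Step 1: A Potential Function

Fix a subgroup $P$ of $G_{\mathrm o}$. A triple $u=(i,j,l)$ with $j\le l$ denotes the profile whose $\sigma$-field $\mathcal F_u$ reveals $\mathbf Y$ and the following data:

- the $G_2$-components of the $U_A$ with $|A|<i$;
- the $G_{\mathrm o}$-components of the $U_A$ with $|A|<j$;
- the $G_{\mathrm o}$-components modulo $P$ of the $U_A$ with $|A|<l$.

Its shift is $u+\mathbf1$, where $\mathbf 1=(1,1,1)$. When $l=j$, the profile does not depend on $P$. Write $\hat u=(i,j,l+1)$, and define

$$
b(u)=\frac{h(\hat u\mid u)}{\binom nl},\qquad a(u)=\frac{h(u+\mathbf1\mid\hat u)}{N_0},\qquad \Pi(u)=a(u)+\lambda b(u).
$$

Then $0\le\Pi\le2\log|G|$. We claim that

$$
b(u+\mathbf1)\le b(u), \tag{9}
$$

$$
\Pi(\hat u)\le\Pi(u), \tag{10}
$$

$$
\Pi(u+\mathbf1)\le\Pi(u)-\lambda\Delta(u+\mathbf1)/N_0+o(1). \tag{11}
$$

Inequality (9) is Lemma 2 with $(\mathbf L,\mathbf J)=(\hat u,u)$ and $r_0=l$, since $\binom n{l+1}=\frac{n-l}{l+1}\binom nl$.

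For (10), let $R_1$ consist of the $G_2$-components of degree $i$ and the $G_{\mathrm o}$-components of degree $j$. Let $R_2$ consist of the $G_{\mathrm o}$-components of degree $l+1$, modulo $P$. Expanding one mutual information in two ways gives

$$
N_0\big(a(u)-a(\hat u)\big)=I(R_1;R_2\mid\mathcal F_{\hat u})=\binom n{l+1}\big(b(\hat u)-b(u+\mathbf1)\big)\ge0 .
$$

Together with (9), this yields

$$
a(u)-a(\hat u)\ge\lambda\big(b(\hat u)-b(u+\mathbf1)\big)\ge\lambda\big(b(\hat u)-b(u)\big),
$$

which is (10). Note that (9) and (10) have no error term.

For (11), put $x=a(u)-a(u+\mathbf1)$ and $y=b(u)-b(u+\mathbf1)\ge0$. Lemma 2 with $(\mathbf L,\mathbf J)=(u+\mathbf1,\hat u)$ gives $x\ge-o(1)$. Next,

$$
h(u+\mathbf1\mid u)=N_0a(u)+\binom nl b(u),
$$

so Lemma 2 with $(\mathbf L,\mathbf J)=(u+\mathbf1,u)$ gives $\Delta(u+\mathbf1)/N_0\le x+y+o(1)$. Since $x+\lambda y\ge\lambda(x+y)-o(1)$, inequality (11) follows.

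### Step 2: From One Layer to All Later Layers

Suppose that $P$ has prime index $p$ in $G_{\mathrm o}$, and that $b(i_0,j_0,j_0)\le\eta$. Fix an integer $D_1>4C\log|G|/(\lambda^2\eta)$. We show that, for large $n$,

$$
H\big(\mathbf X+(G_2\times P)\mid\mathcal F_{(i_0+D_1,\,j_0+D_1,\,j_0+D_1)}\big)\le\epsilon N. \tag{12}
$$

Construct a path starting at $(i_0,j_0,j_0)$. From $u=(i,j,l)$, move to $\hat u$ if $b(\hat u)\le\eta$. Otherwise, make a *diagonal move* to $u+\mathbf1$. By (9), we have $b\le\eta$ at every point of the path. Stop when the third coordinate exceeds the central range, or when $D_1$ diagonal moves have been made.

At a diagonal move, apply Lemma 3 to the profile $\hat u$ and the degree $l+1$. The relevant odd group is $G_{\mathrm o}/P$, which has prime order, and

$$
H(\Lambda_*\mid\mathcal F_{\hat u})=\binom n{l+1}b(\hat u)>\eta\binom n{l+1},
$$

$$
H(\Lambda_*\mid\mathcal F_{\hat u},\Lambda_{**})=\binom n{l+1}b(u+\mathbf1)\le\eta\binom n{l+1}.
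$$

If $Q$ is trivial, the first inequality forces $C\Delta(\hat u)\ge\eta\binom n{l+1}$. If $Q=G_{\mathrm o}/P$, the second forces the same bound, because $\log p-\eta\ge\eta$. Thus

$$
\Delta(\hat u)\ge\eta\lambda N_0/C .
$$

Now translate the whole path by $(-1,-1,0)$. A diagonal move from $u$ becomes a move from $\hat u-\mathbf1$ to $\hat u$. By (11), it lowers $\Pi$ by at least $\lambda^2\eta/(2C)$ when $n$ is large. By (10), the other moves do not raise $\Pi$. Since $0\le\Pi\le2\log|G|$, fewer than $D_1$ diagonal moves occur.

Hence, for each central $l\ge j_0$, the original path contains a point $(i,j,l)$ with $i\le i_0+D_1$, $j\le j_0+D_1$, and $b(i,j,l)\le\eta$.

The variable in (12) is equivalent to $(U_A+(G_2\times P))_A$. Expand its conditional entropy by increasing degree. Degrees below $j_0$ contribute nothing. Each central degree $l\ge j_0$ contributes at most $\eta\binom nl$. The noncentral degrees contribute at most $\eta N\log|G|$ in total. This proves (12).

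### Step 3: The Dichotomy

Let $b_0(i,j)$ denote $b(i,j,j)$ for the choice $P=\{0\}$. The chain rule gives

$$
H(S_r\mid\mathbf Y)-H(S_r+G_{\mathrm o}\mid\mathbf Y)=\sum_{0\le j<r}\binom nj b_0(r,j).
$$

If $b_0(r,j)>\log|G_{\mathrm o}|-\eta$ for every central $j<r$, this sum is at least $N(\theta_r\log|G_{\mathrm o}|-\epsilon)$. Then alternative 2 holds.

Otherwise, choose a central $j<r$ with $b_0(r,j)\le\log|G_{\mathrm o}|-\eta$. Fix an integer $D_2>3C\log|G|/(\lambda^2\eta)$. Sum (11) over $D_2$ diagonal moves from $(r,j,j)$. For large $n$, some $w=(r+s,j+s,j+s)$ with $1\le s\le D_2$ satisfies

$$
C\Delta(w)<\eta\lambda N_0\le\eta\binom n{j+s}.
$$

By (9), we still have $b_0(r+s,j+s)\le\log|G_{\mathrm o}|-\eta$.

Apply Lemma 3 to $w$ and the degree $j+s$. Its second assertion shows that $Q\ne G_{\mathrm o}$. Choose $P\supseteq Q$ of prime index in $G_{\mathrm o}$. Its first assertion then gives $b(w)\le\eta$ for this $P$.

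Step 2 now applies. Since $j<r$, the $\sigma$-field in (12) is determined by $\mathbf Y$ and $S_{r+D_1+D_2}$. Alternative 1 holds with $M=G_2\times P$ and $D=D_1+D_2$. ∎

## Appendix G: Proof of Theorem 2

By (3), only the lower bound remains. We use induction on $|G|$, the trivial group being immediate. Fix $\epsilon>0$, and apply Lemma 1 or Lemma 4.

Suppose that alternative 2 holds. Put $P=G$ in the setting of Lemma 1, and $P=G_{\mathrm o}$ in that of Lemma 4. The induction hypothesis for the source $(X+P,Y)$ over $G/P$ gives

$$
\frac1NH(S_r\mid\mathbf Y)\ge\min_{K\supseteq P}F_{\theta_r}(K)-\epsilon-o(1)\ge\psi(\theta_r)-\epsilon-o(1).
$$

Suppose instead that alternative 1 holds. Subtract from $X$ a fixed representative of its coset modulo $M$, and add that coset to the side information. This gives a source $(X',Y')$ over $M$. For $K\subseteq M$,

$$
H(X'+K\mid Y')=H(X+K\mid Y)-H(X+M\mid Y).
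$$

Given $\mathbf Y'$, the transforms of $\mathbf X$ and $\mathbf X'$ differ by a known translation. The induction hypothesis yields

$$
\begin{aligned}
H(S_{r+D}\mid\mathbf Y)&\ge H(S_{r+D},\mathbf X+M\mid\mathbf Y)-\epsilon N\\
&=N\,H(X+M\mid Y)+H(S_{r+D}(\mathbf X')\mid\mathbf Y')-\epsilon N\\
&\ge N\big(\psi(\theta_{r+D})-\epsilon-o(1)\big).
\end{aligned}
$$

Replacing $S_{r+D}$ by $S_r$ loses at most $DN_0\log|G|=o(N)$, and $\psi(\theta_{r+D})\ge\psi(\theta_r)$.

All the estimates are uniform in the source and in $r$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

## Appendix H: Proof of Theorem 1

Put $\Psi(t)=H(U_{(\le t)}\mid\mathbf Y)/N$. Consider the indices $t$ at which a weight class of the first $k_n$ steps ends. By (P3) and Theorem 2 applied with $k_n$ steps, $\Psi(t)=\psi(t/N)+o(1)$ at these indices.

Consecutive such indices are $o(N)$ apart. Both $\Psi(t)$ and $\psi(t/N)$ are $(\log|G|)$-Lipschitz in $t/N$. Therefore

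$$
\kappa_n:=\sup_W\max_t|\Psi(t)-\psi(t/N)|\longrightarrow0 .
$$

Fix $K$. Let $t_1<t_2$ be the first and last integers for which $t/N$ lies in the closure of $\{\theta:K_\theta=K\}$. Intervals containing fewer than two such points may be ignored. On this interval, $\psi(\theta)=F_\theta(K)$, so (3) gives

$$
H(\mathbf X+K\mid\mathbf Y,U_{(\le t_1)})\le N\kappa_n .
$$

For $t_1<t\le t_2$, define the nonnegative numbers

$$
x_t=H(U_{(t)}+K\mid\mathbf Y,U_{(<t)}),\qquad y_t=\log|K|+x_t-H(U_{(t)}\mid\mathbf Y,U_{(<t)}).
$$

The chain rule gives $\sum_t x_t\le N\kappa_n$. Also,

$$
N\big(\Psi(t_2)-\Psi(t_1)\big)\ge(t_2-t_1)\log|K|-2N\kappa_n ,
$$

so $\sum_t y_t\le3N\kappa_n$. Finally,

$$
I(W^{(t)}[K])=\log[G:K]-x_t,\qquad I(W^{(t)})=\log[G:K]+y_t-x_t .
$$

By Markov's inequality, all but $4N\kappa_n/\delta$ of these channels are $\delta$-close to $K$. Summing over the finitely many subgroups proves the precise assertion. Proposition 1 and the uniqueness of the level, which follows from (2), give (4). ∎

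## Appendix I: Proof of Theorem 3

Choose a subgroup $K$ of prime order. It is proper because $|G|$ is composite. Let $\nu=\frac12\delta_0+\frac12u_K$, where $\delta_0$ is the point mass at zero. Consider the channel $Y=X-Z$ with

$$
Z\sim(1-\tau)\nu+\tau u_G .
$$

At $\tau=0$, we have $F_\theta(L)=\theta\log|L|$ if $L\supseteq K$, and $F_\theta(L)=H(\nu)+\theta\log|L|$ otherwise. So $K$ is the unique minimizer for $0<\theta<H(\nu)/\log|K|$. By continuity, we may fix $\tau>0$ with $\mu_K(W)>0$.

The noise $\mathbf Z$ is independent of $\mathbf Y$. We may therefore compute all conditional entropies from the transform $U$ of $\mathbf Z$, without side information. In the $k$-sorted order, put

$$
g_{n,k}=2^{-n}\sum_tH(U_{(t)}+K\mid U_{(<t)}).
$$

By (P3) and the chain rule within each block, $g_{n,k}\le g_{k,k}$.

Take $n=k$. The first row is $\emptyset$. Reducing the other conditioning variables modulo $K$ gives

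$$
2^kg_{k,k}\le H(U_\emptyset+K)+H(\mathbf Z+K\mid U_\emptyset)
=2^kH(Z+K)-I(\mathbf Z+K;U_\emptyset\mid U_\emptyset+K).
$$

The last information is positive. Indeed, given that all $Z_z$ lie in $K$, the variable $U_\emptyset$ is a nonuniform mixture of $\delta_0$ and $u_K$. Given any other pattern of cosets with $U_\emptyset\in K$, it is uniform on $K$. Such patterns have positive probability, since $2^k\ge2$ and $\tau>0$. Hence

$$
g_{n,k}\le g_{k,k}<H(Z+K)\qquad\text{for all }n\ge k. \tag{13}
$$

If $k_n\not\to\infty$, then $k_n$ equals some fixed $k$ along a subsequence. By (2), a synthetic channel that is $\delta$-close to $L$ contributes at least $\log[L+K:K]-2\delta$ to the sum defining $g_{n,k}$. If (4) held for every subgroup, then along this subsequence

$$
\liminf_n g_{n,k}\ge\sum_L\mu_L(W)\log[L+K:K]-2\delta .
$$

Choose $\theta$ with $K_\theta=K$. By Proposition 1, the sum equals

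$$
\int_0^\theta\log[K_s:K]\,ds=\psi(\theta)-\theta\log|K|=H(Z+K).
$$

This contradicts (13) for every sufficiently small $\delta$. ∎

## Appendix J: Proofs of Propositions 3 and 4

*Proof of Proposition 3.* Put $H_t=\log|G|-I(W^{(t)})$. For each set $\mathcal T$ of indices, (3) gives

$$
\sum_{t\in\mathcal T}H_t\le H\big((U_{(t)})_{t\in\mathcal T}\mid\mathbf Y\big)\le N\psi(|\mathcal T|/N),
$$

with equality for the full set. Let $H^*$ be the nonincreasing step function on $(0,1)$ that takes each value $H_t$ on an interval of length $1/N$. By concavity of $\psi$,

$$
\int_0^\theta H^*(s)\,ds\le\psi(\theta)=\int_0^\theta\log|K_s|\,ds
$$

for all $\theta$, with equality at $\theta=1$. The Hardy–Littlewood–Pólya majorization inequality completes the proof. ∎

*Proof of Proposition 4.* The minus and plus transforms replace $\mathsf L$ by the sum and the intersection of two independent copies [5], [8]. With $c_-=\mathbb P\{\mathsf L=\{0\}\}$ and $c_+=\mathbb P\{\mathsf L=G\}$, this gives

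$$
x_j^\pm=x_j(x_j+2c_\pm).
$$

The average of $x_j^{\mathbf s}$ over $\mathbf s\in\{-,+\}^n$ is therefore nonincreasing in $n$. By the polarization theorem [5, Theorem 6], the law of $\mathsf L$ is near a point mass for almost all $\mathbf s$. So this average tends to $\nu_j$.

The recursion preserves the order of the $x_j$. Thus $x_j^{\mathbf s}\le1/2$ for $j\ge2$, which forces $\nu_j=0$. Moreover,

$$
x_1^\pm-x_j^\pm=(x_1-x_j)(x_1+x_j+2c_\pm).
$$

Hence the average of $x_1^{\mathbf s}-x_2^{\mathbf s}$ is nonincreasing, and $\nu_1\le x_1-x_2$.

For $f=x_1\prod_{j\ge2}(1-x_j/x_1)$, the same identity gives

$$
f^\pm=f\,(x_1+2c_\pm)\prod_{j\ge2}\Big(1+\frac{x_j}{x_1+2c_\pm}\Big)\ge f\Big(2c_\pm+\sum_jx_j\Big).
$$

Thus $(f^-+f^+)/2\ge f$. Since $f^{\mathbf s}\le x_1^{\mathbf s}$, we obtain $\nu_1\ge f$.

Finally, $I(W[L_1])=(c_-+x_1)\log p$ and $I(W)=(2c_-+\sum_jx_j)\log p$. Substitution in (1) gives the value of $\mu_{L_1}$. ∎
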